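\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate, fullpage, hyperref}
\usepackage{algorithm, algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\aHom}{aHom}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{List decoding homomorphisms of supersolvable groups\\ by a second moment argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
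\maketitle

\begin{abstract}
We give a short proof of the theorem of Guo and Sudan that homomorphism codes
of supersolvable groups are locally list decodable up to their minimum
distance. The bound on the list size is a one-page second moment computation,
and only one of the two groups needs to be supersolvable. The exponent of the
list size drops from about $105$ to $4$, and to $3$ if either group is
nilpotent.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Two distinct homomorphisms from a finite group $G$ to a finite group $H$ agree
only on a proper subgroup. The homomorphisms and their translates, called
affine homomorphisms, therefore form a code of large distance. Write
$\Lambda_{G,H}$ for the largest fraction of $G$ on which two distinct codewords
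agree. To list decode this code up to its minimum distance is to find, given
oracle access to $f:G\to H$, all codewords that agree with $f$ on at least a
$\Lambda_{G,H}+\epsilon$ fraction of $G$. The decoder is \emph{local} if it
runs in time $\poly(\log|G|,\log|H|,1/\epsilon)$.

Goldreich and Levin~\cite{GL89} found such a decoder for $G=\Z_2^n$ and
$H=\Z_2$. Grigorescu et al.~\cite{GKS06} and Dinur et al.~\cite{DGKS08}
carried it over to abelian groups. The main difficulty there is combinatorial:
over a large alphabet the Johnson bound stops at agreement about
$\sqrt{\Lambda_{G,H}}$. Dinur et al.\ nevertheless bounded the list size by
$\poly(1/\epsilon)$, using an induction on $H$ driven by an inequality for
``special intersecting families'' of sets. Guo and Sudan~\cite{GS14} ran this
induction along a normal series of $H$. Their main theorem bounds the list size
by $(1/\epsilon)^C$, with $C\approx105$, when both groups are supersolvable,
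and it comes with a local decoder.

In this work we prove their theorem without the induction and without special
intersecting families. Recall that a finite group $G$ is \emph{solvable} if it
has a series $\{1\}=G_0\tl G_1\tl\cdots\tl G_k=G$ whose factors have prime
order, and \emph{supersolvable} if there is such a series with every $G_i$
normal in $G$. Both classes are closed under subgroups, quotients and direct
products.

\subsection{Our results}

Let $G$ and $H$ be finite groups, at least one of them supersolvable.
\begin{itemize}
\item \textbf{(Combinatorial list decodability,
Theorem~\ref{theorem:main})}
Every $f:G\to H$ has agreement at least $\Lambda_{G,H}+\epsilon$ with at most
$(1/\epsilon)^4$ affine homomorphisms.
\item \textbf{(Algorithmic list decodability,
Theorem~\ref{theorem:algorithm})}
If $G$ is solvable, these can be found in time
$\poly(\log|G|,\log|H|,1/\epsilon)$, given a polycyclic presentation of $G$
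and a multiplication oracle for $H$.
\end{itemize}
These statements contain Theorems~3.4 and~4.1 of the arXiv version
of~\cite{GS14}, respectively.\footnote{The introduction of~\cite{GS14} also
describes, informally, a decoder for any solvable $G$ and any $H$ for which a
polynomial list bound holds. That conditional statement is not among the
theorems formulated there, and we do not prove it.}

\subsection{Motivation and Contributions}

Our aim is a direct explanation of why these lists are short. As far as we
know, every earlier polynomial bound that covers all pairs of abelian groups
rests on the set-family inequality of~\cite{DGKS08}. Babai, Black and
Wuu~\cite{BBW18} treat abelian $G$ with arbitrary $H$, and arbitrary $G$ with
nilpotent $H$, by reduction to the bounds of~\cite{DGKS08,GS14}. For the special
case of linear maps between vector spaces over $\F_q$, Gopalan, Guruswami and
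Raghavendra~\cite{GGR11} give a different proof, based on rank reduction and
erasure decoding, with list size $O(\min\{q^6\epsilon^{-2},\epsilon^{-5}\})$.

Several of our ingredients come from these works. Passing to the codewords
close to one member of the list is the idea behind the deletion argument of
Gopalan, Klivans and Zuckerman~\cite{GKZ08}. It is used in~\cite{GGR11}, and in
the ``bucket splitting'' of~\cite{BBW18} with the same threshold
$\Lambda_{G,H}^2$ as ours. We factor out the common kernel of the homomorphisms
as in~\cite{BBW18}. The sunflower structure of agreement sets with large
intersection is already exploited in~\cite{DGKS08}. Our decoder is a version of
the extend-and-prune algorithm of~\cite{GKS06,DGKS08,GS14}.

The new step is to apply the usual proof of the Johnson bound to the sets on
which the codewords agree with \emph{one fixed codeword}, in place of the sets
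on which they agree with $f$. The former are cosets, and the ones that matter
are close to pairwise independent whatever the size of $H$. We need no
decomposition of either group for this, no separate treatment of the small
primes dividing $|G|$, and not even Guo's formula~\cite{Guo15} for
$\Lambda_{G,H}$. We use two classical facts about finite groups and include
their short proofs.

\subsection{Overview of proof}

Write $\Lambda=\Lambda_{G,H}$. By averaging, the list has a member $\psi$,
agreeing with $f$ on a set $S$, such that a random member $\phi$ agrees with
$\psi$ on at least a $\Lambda+\epsilon$ fraction of $S$ in expectation. But for
$\phi\ne\psi$, the set $K_\phi$ where $\phi=\psi$ is at most a $\Lambda$
fraction of $G$. So the sets $K_\phi$ are, on average, correlated with the
single set $S$.

Only sets of density above $\Lambda^2$ can contribute to this excess, and
supersolvability makes them cosets of maximal subgroups. Each such coset occurs
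at most $1/\epsilon$ times, and cosets of non-conjugate maximal subgroups are
independent. The Cauchy--Schwarz inequality then limits how many of them can be
correlated with $S$.

The decoder recovers a homomorphism one generator at a time. The same bound,
applied to subgroups of $G$, keeps its intermediate lists short.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Group homomorphisms}

All groups are finite. A set $S\subseteq G$ has indicator function $\one_S$ and
\emph{density} $\mu(S)=|S|/|G|$. For real functions on $G$ we put
$\langle u,v\rangle=\E[uv]$ and $\|u\|^2=\E[u^2]$, where $\E$ is the average
over $G$.

An \emph{affine homomorphism} is a map $\phi(x)=h\phi_0(x)$ with $h\in H$ and
$\phi_0\in\Hom(G,H)$. We call $\phi_0$ its \emph{linear part} and write
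$\aHom(G,H)$ for the set of these maps. For $f,g:G\to H$, the \emph{equalizer}
and the \emph{agreement} are
\[
\Eq(f,g)=\{x\in G\mid f(x)=g(x)\},\qquad \agr(f,g)=\mu(\Eq(f,g)).
\]
Thus $\Lambda_{G,H}$ is the maximum of $\agr(\phi,\psi)$ over distinct
$\phi,\psi\in\aHom(G,H)$; we set it to $0$ if $H$ is trivial. Since
$\phi(xy)=\phi(x)\phi_0(y)$, any two affine homomorphisms satisfy
\begin{equation}\label{eq:coset}
\Eq(\phi,\psi)=x\Eq(\phi_0,\psi_0)\qquad\text{for every }x\in\Eq(\phi,\psi),
\end{equation}
and $\Eq(\phi_0,\psi_0)$ is a subgroup of $G$.

\subsection{Some facts about solvable and supersolvable groups}

Both propositions below, and their proofs, are standard.

\begin{proposition}\label{proposition:least prime}
If $Q$ is a nontrivial supersolvable group and $p$ is the least prime dividing
$|Q|$, then $Q$ has a normal subgroup of index $p$.
\end{proposition}
\begin{proof}
Take a series of normal subgroups $Q_i$ of $Q$ with factors of prime order, and
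let $Q_i/Q_{i-1}$ be the highest factor of order $p$. If $Q_i\ne Q$, then
$Q_{i+1}/Q_{i-1}$ has order $pq$ for a prime $q>p$, so it has a unique subgroup
of order $q$. The preimage of this subgroup is normal in $Q$, and putting it in
place of $Q_i$ moves the factor of order $p$ up one step. Repeat until that
factor is at the top.
\end{proof}

\begin{proposition}[Ore~\cite{Ore39}]\label{proposition:ore}
If $A$ and $B$ are maximal subgroups of a solvable group $Q$ and $AB\ne Q$,
then $A$ and $B$ are conjugate.
\end{proposition}
\begin{proof}
A normal subgroup $R$ of $Q$ that lies in one of $A,B$ lies in both, since
otherwise $RB=Q$ or $AR=Q$. If there is such an $R\ne\{1\}$, apply induction to
$Q/R$. So assume there is none.

Let $V$ be a minimal normal subgroup of $Q$; it is an abelian $r$-group for
some prime $r$. Then $Q=VA$, and $V\cap A$ is trivial because both $V$ and $A$
normalize it. The same holds for $B$. If $V=Q$, then $A=B=\{1\}$. Otherwise let
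$W/V$ be a minimal normal subgroup of $Q/V$, a $q$-group for some prime $q$.
The subgroup $A\cap W\cong W/V$ is normal in $A$ but not in $Q$, so its
normalizer is $A$. In particular it is a proper self-normalizing subgroup of
$W$, so $W$ is not an $r$-group and $q\ne r$. Hence $A\cap W$, and likewise
$B\cap W$, is a Sylow $q$-subgroup of $W$. These two are conjugate, and so are
their normalizers $A$ and $B$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{List-decoding radius for supersolvable groups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminary notation and definitions}

We first name the one property of the codewords that the proof uses. It
survives restriction to subgroups of $G$, which will matter for the algorithm.

\begin{definition}
Let $0\le\lambda\le1$. A group is \emph{$\lambda$-rough} if it is solvable and
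every prime $q$ dividing its order has $1/q\le\lambda$. An affine homomorphism
is \emph{$\lambda$-rough} if the image of its linear part is.
\end{definition}

Given $G$, $H$ and $\lambda$, let $N$ be the intersection of the kernels of all
$\lambda$-rough homomorphisms $G\to H$. The group $G/N$ embeds in the direct
product of their images, so it is $\lambda$-rough.

\begin{lemma}\label{lemma:equalizer}
Let $\phi,\psi\in\aHom(G,H)$ be distinct and $\lambda$-rough. Then
$\agr(\phi,\psi)\le\lambda$. If $\agr(\phi,\psi)>\lambda^2$, then
$\Eq(\phi,\psi)$ is a left coset of a maximal subgroup of $G$ containing $N$.
\end{lemma}
\begin{proof}
By~\eqref{eq:coset}, the equalizer is empty or a left coset of a proper
subgroup containing $N$. The index of this subgroup divides $|G/N|$, so it is a
product of one or more primes $q$ with $1/q\le\lambda$. The density is
therefore at most $\lambda$, and it is at most $\lambda^2$ unless the index is
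prime.
\end{proof}

\subsection{Combinatorial bounds for agreement $\Lambda_{G,H}+\epsilon$}

\begin{theorem}\label{theorem:rough}
For any groups $G$ and $H$, any $f:G\to H$ and any $\epsilon>0$, the number of
$\lambda$-rough $\phi\in\aHom(G,H)$ with $\agr(\phi,f)\ge\lambda+\epsilon$ is at
most
\[
\frac{1}{(\lambda+\epsilon)\,\epsilon^3}\le\frac1{\epsilon^4}.
\]
\end{theorem}

\begin{proof}
Let $\cL$ be the set of these maps and $L=|\cL|$. We may assume $L\ge1$, so
that $\epsilon\le1$. Put $S_\phi=\Eq(\phi,f)$ and
$t=\sum_{\phi\in\cL}\one_{S_\phi}$. As $\E[t]\ge(\lambda+\epsilon)L$,
\[
\sum_{\psi\in\cL}\sum_{\phi\in\cL}\mu(S_\psi\cap S_\phi)
=\E[t^2]\ge\E[t]^2\ge\sum_{\psi\in\cL}(\lambda+\epsilon)L\,\mu(S_\psi).
\]
Fix $\psi\in\cL$ whose term on the left is at least its term on the right.
Write $S=S_\psi$, $\sigma=\mu(S)\ge\lambda+\epsilon$ and
$K_\phi=\Eq(\phi,\psi)$. Since $S\cap S_\phi=S\cap K_\phi$, we have
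\begin{equation}\label{eq:excess}
\sum_{\phi\in\cL}\bigl(\mu(S\cap K_\phi)-\lambda\sigma\bigr)\ge\epsilon\sigma L.
\end{equation}

Let $\cM$ be the set of $\phi\in\cL\setminus\{\psi\}$ with
$\mu(K_\phi)>\lambda^2$. For $\phi\in\cM$, Lemma~\ref{lemma:equalizer} says
that $\mu(K_\phi)\le\lambda$ and that $K_\phi$ is a left coset of a maximal
subgroup $A_\phi\supseteq N$. Define
\[
u_\phi=\one_{K_\phi}-\mu(K_\phi),\qquad Z=1+\sum_{\phi\in\cM}u_\phi .
\]
In~\eqref{eq:excess}, the term of $\psi$ is at most
$\sigma=\langle\one_S,1\rangle$. The term of $\phi\in\cM$ is at most
$\mu(S\cap K_\phi)-\mu(K_\phi)\sigma=\langle\one_S,u_\phi\rangle$. Every other
term is at most $\lambda^2-\lambda\sigma\le0$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cauchy}
\epsilon\sigma L\le\langle\one_S,Z\rangle\le\sqrt{\sigma}\,\|Z\|.
\end{equation}
It remains to bound $\|Z\|$.

\begin{claim}\label{claim:sunflower}
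Any given coset $K$ equals $K_\phi$ for at most $1/\epsilon$ maps $\phi\in\cM$.
\end{claim}
\begin{proof}
Two distinct such maps agree on $K$. By~\eqref{eq:coset} they agree nowhere
else, because $K$ is a coset of a maximal subgroup. So the corresponding sets
$S_\phi\setminus K$ are disjoint, and each has density at least
$(\lambda+\epsilon)-\lambda=\epsilon$.
\end{proof}

\begin{claim}\label{claim:row}
For every $\phi\in\cM$ we have
$\sum_{\chi\in\cM}\langle u_\phi,u_\chi\rangle\le1/\epsilon$.
\end{claim}
\begin{proof}
Note that $\langle u_\phi,u_\chi\rangle
=\mu(K_\phi\cap K_\chi)-\mu(K_\phi)\mu(K_\chi)$. If $A_\chi$ is not conjugate to
$A_\phi$, then Proposition~\ref{proposition:ore}, applied in $G/N$, gives
$A_\phi A_\chi=G$, that is, $\mu(A_\phi\cap A_\chi)=\mu(A_\phi)\mu(A_\chi)$.
Since $K_\phi\cap K_\chi$ is empty or a coset of $A_\phi\cap A_\chi$, we get
$\langle u_\phi,u_\chi\rangle\le0$.

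Now consider the remaining $\chi$. The subgroup $A_\phi$ has at most
$[G:A_\phi]$ conjugates, and a point of $G$ lies in one left coset of each. By
Claim~\ref{claim:sunflower}, a point therefore lies in $K_\chi$ for at most
$[G:A_\phi]/\epsilon$ of these $\chi$. So the sum of $\mu(K_\phi\cap K_\chi)$
over them is at most $\mu(K_\phi)[G:A_\phi]/\epsilon=1/\epsilon$.
\end{proof}

Each $u_\phi$ has mean zero, so Claim~\ref{claim:row} gives
$\|Z\|^2\le1+(L-1)/\epsilon\le L/\epsilon$. Squaring~\eqref{eq:cauchy} yields
$\epsilon^2\sigma L^2\le L/\epsilon$, and hence $L\le1/(\sigma\epsilon^3)$.
\end{proof}

Supersolvability enters only through the next lemma.

\begin{lemma}\label{lemma:all rough}
If $G$ or $H$ is supersolvable, then every $\phi\in\aHom(G,H)$ is
$\Lambda_{G,H}$-rough.
\end{lemma}
\begin{proof}
The group $Q=\phi_0(G)$ is a quotient of $G$ and a subgroup of $H$, so it is
supersolvable. We may assume it is nontrivial; let $p$ be the least prime
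dividing $|Q|$. By Proposition~\ref{proposition:least prime}, $Q$ maps onto
$\Z_p$, and by Cauchy's theorem $\Z_p$ embeds in $H$. The composite
$G\to Q\to\Z_p\to H$ has agreement exactly $1/p$ with the trivial homomorphism.
Thus $1/p\le\Lambda_{G,H}$.
\end{proof}

\begin{theorem}\label{theorem:main}
Let $G$ and $H$ be finite groups, at least one of them supersolvable. For every
$f:G\to H$ and $\epsilon>0$, at most $(1/\epsilon)^4$ maps $\phi\in\aHom(G,H)$
satisfy $\agr(\phi,f)\ge\Lambda_{G,H}+\epsilon$.
\end{theorem}
\begin{proof}
Take $\lambda=\Lambda_{G,H}$ in Theorem~\ref{theorem:rough} and apply
Lemma~\ref{lemma:all rough}.
\end{proof}

\subsection{The exponent of the list size}

If $G$ or $H$ is nilpotent (for instance, abelian), the same proof gives
exponent $3$. In that case $G/N$ is nilpotent, so each $A_\phi$ is normal and
has just one conjugate. The bound in Claim~\ref{claim:row} improves to
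$\lambda/\epsilon$. Then $\|Z\|^2\le1+\lambda L/\epsilon\le\sigma L/\epsilon$,
and~\eqref{eq:cauchy} gives $L\le(1/\epsilon)^3$.

No exponent below $2$ is possible, by a well-known example. For even $n$, the
function $x_1x_2+\cdots+x_{n-1}x_n$ from $\Z_2^n$ to $\Z_2$ has agreement
$\frac12+\epsilon$, where $\epsilon=2^{-n/2-1}$, with $2^n=1/(4\epsilon^2)$
affine functions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithm for solvable $G$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in~\cite{GS14}, the solvable group $G$, which we may take to be nontrivial,
is given by a polycyclic presentation (see~\cite[Chapter~8]{HEO05}). This
refers to a series $\{1\}=G_0\tl\cdots\tl G_k=G$ with prime indices
$p_i=[G_i:G_{i-1}]$, in any order, and to generators
$g_i\in G_i\setminus G_{i-1}$. Elements of $G$ are written in their unique
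normal form $g_k^{e_k}\cdots g_1^{e_1}$ with $0\le e_i<p_i$. The presentation
lists the normal forms of $g_i^{p_i}$ and of $g_i^{-1}g_jg_i$ for $j<i$, all of
which lie in $G_{i-1}$. The relations involving only $g_1,\ldots,g_i$ define
$G_i$, so we can test whether given images of these generators define a
homomorphism. We store homomorphisms by these images.

Elements of $H$ are named by strings of length $\poly(\log|H|)$. We are given
$|H|$ and a multiplication oracle, so powers and inverses can be computed by
repeated squaring.

\begin{theorem}\label{theorem:algorithm}
There is a randomized algorithm with the following guarantee. Let $G$ be
solvable, and let $G$ or $H$ be supersolvable. Given the groups as above,
$0<\epsilon\le1$, and oracle access to $f:G\to H$, the algorithm runs in time
$\poly(\log|G|,\log|H|,1/\epsilon)$ and outputs a list of affine homomorphisms.
With probability at least $3/4$, the list contains every $\phi\in\aHom(G,H)$
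with $\agr(\phi,f)\ge\Lambda_{G,H}+\epsilon$.
\end{theorem}

\subsection{Algorithm}

Algorithm~\ref{algorithm:decode} takes a parameter $\lambda$ and looks for the
maps counted in Theorem~\ref{theorem:rough}. Put
\[
m=\prod_{i:\;1/p_i\le\lambda}p_i,\qquad
T=\bigl\lceil4\epsilon^{-2}\ln(8k\epsilon^{-4})\bigr\rceil,\qquad
M=T(4/\epsilon)^4.
\]
A homomorphism $\eta:G_i\to H$ is $\lambda$-rough if and only if
$\eta(g_j)^m=1$ for all $j\le i$. Indeed, the order of a $\lambda$-rough image
divides $m$. Conversely, these equations force the order of each cyclic factor
$\eta(G_j)/\eta(G_{j-1})$ to divide $m$.

\begin{algorithm}[ht]
\caption{List decode with parameter $\lambda$}
\label{algorithm:decode}
\begin{algorithmic}
\State $\cL_0\gets\Hom(G_0,H)$
\For{$i=1$ to $k$}
  \State $\cL_i\gets\emptyset$
  \For{each of $T$ rounds}
    \State Sample uniform $s=g_k^{e_k}\cdots g_{i+1}^{e_{i+1}}$,
      \ $c,c'\in\{0,\ldots,p_i-1\}$ and $y,y'\in G_{i-1}$
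    \State $x\gets sg_i^{c}y$, \ $x'\gets sg_i^{c'}y'$
    \State If $p_i\mid m$ and $c=c'$, go to the next round
    \ForAll{linear parts $\theta$ of members of $\cL_{i-1}$}
      \State $(d,b)\gets\begin{cases}
        \bigl(c'-c,\ \theta(y)f(x)^{-1}f(x')\theta(y')^{-1}\bigr)
          &\text{if }p_i\mid m,\\
        (m,\ 1_H)&\text{otherwise}\end{cases}$
      \State $a\gets b^{\alpha}\,\theta(g_i^{p_i})^{\beta}$, for integers
        $\alpha,\beta$ with $\alpha d+\beta p_i=1$
      \If{$a^m=1$ and $g_i\mapsto a$ extends $\theta$ to some
        $\eta\in\Hom(G_i,H)$}
        \State $h\gets f(x)\,\eta(g_i^cy)^{-1}$
        \State Estimate by sampling the agreement of $h\eta$ with
          $z\mapsto f(sz)$ on $G_i$
        \State If the estimate is at least $\lambda+3\epsilon/8$, add $h\eta$
          to the set $\cL_i$
      \EndIf
    \EndFor
  \EndFor
  \State If $|\cL_i|>M$, stop and return $\emptyset$
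\EndFor
\State \Return $\cL_k$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{theorem:algorithm}]
The algorithm makes at most $kTM$ estimates. With $O(\epsilon^{-2}\log(kTM))$
fresh samples for each, Hoeffding's inequality shows that with probability at
least $7/8$ all are accurate to within $\epsilon/8$. Since $k\le\log_2|G|$, the
running time is as claimed.

Suppose the estimates are accurate. The maps added in one round are
$\lambda$-rough, and all have agreement at least $\lambda+\epsilon/4$ with the
same function on $G_i$. By Theorem~\ref{theorem:rough} there are at most
$(4/\epsilon)^4$ of them. So the algorithm does not stop early.

Let $\phi$ be $\lambda$-rough, with $S_\phi=\Eq(\phi,f)$ of density at least
$\lambda+\epsilon$. Call a round of stage $i$ \emph{good for $\phi$} if
\begin{enumerate}[(a)]
\item $x\in S_\phi$, and $S_\phi$ contains at least a $\lambda+\epsilon/2$
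fraction of the coset $xG_i=sG_i$; and
\item in case $p_i\mid m$, also $x'\in S_\phi$ and $c'\ne c$.
\end{enumerate}
The cosets that fail the density condition in~(a) contribute at most
$\lambda+\epsilon/2$ to $\mu(S_\phi)$. As $x$ is uniform in $G$, (a) has
probability at least $\epsilon/2$. Given any such $x$, the point $x'$ is uniform
in $xG_i$, so when $p_i\mid m$, (b) has probability at least
$\lambda+\epsilon/2-1/p_i\ge\epsilon/2$. Each round is thus good with
probability at least $\epsilon^2/4$. There are at most $\epsilon^{-4}$ maps
$\phi$ to consider. Hence every stage has a good round for each of them, except
with probability $k\epsilon^{-4}e^{-T\epsilon^2/4}\le1/8$.

Assume that these good rounds exist and that the estimates are accurate. We
show by induction that $\phi_0|_{G_i}$ is the linear part of a member of
$\cL_i$. This is clear for $i=0$. In a good round of stage $i$, consider
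$\theta=\phi_0|_{G_{i-1}}$. Then $b=\phi_0(g_i)^d$. If $p_i\nmid m$ this holds
by roughness, and otherwise it holds because
\[
f(x)^{-1}f(x')=\phi_0(x^{-1}x')=\theta(y)^{-1}\phi_0(g_i)^{c'-c}\,\theta(y').
\]
Therefore $a=\phi_0(g_i)^{\alpha d+\beta p_i}=\phi_0(g_i)$, which gives
$\eta=\phi_0|_{G_i}$ and $h=\phi(s)$. So $h\eta$ is the map $z\mapsto\phi(sz)$,
and by~(a) it is added to $\cL_i$. This completes the induction. At stage $k$ we
have $s=1$, and the map added is $\phi$ itself.

By Lemma~\ref{lemma:all rough}, the choice $\lambda=\Lambda_{G,H}$ finds all the
required maps. If $\Lambda_{G,H}$ is not supplied, run the algorithm for each
$\lambda\in\{0,1/p_1,\ldots,1/p_k\}$ and output the union of the lists. The
largest of these values not exceeding $\Lambda_{G,H}$ still makes every affine
homomorphism $\lambda$-rough, since a prime dividing $|\phi_0(G)|$ is one of the
$p_i$.
\end{proof}

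\end{document}
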